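\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\polylog}{\,\mathrm{polylog}\,}

\begin{document}
\title{How to Spread a Rumor Without Advertising It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{mobile telephone model}, the connections of each round form a matching. Ghaffari and Newport showed that one advertised bit per node suffices to spread a rumor in $(1/\alpha)\polylog n$ rounds on a static graph with vertex expansion $\alpha$. They asked whether any distributed algorithm can approach this bound without advertisements. We prove that one can. Our algorithm runs in $(1/\alpha)\polylog n$ rounds on every static graph, and only nodes that know the rumor ever place a call. The same bound follows for leader election and all-to-all gossip. The algorithm uses two features of the original model: nodes know the names of their neighbors, and connections may carry long messages. We prove that both are necessary, even at constant expansion. Every algorithm needs $\Omega(\sqrt n)$ rounds if the names are unknown, and $\Omega(\sqrt n/(B+\log n))$ rounds if a connection carries $B$ bits.
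\end{abstract}

\section{Introduction}

Ghaffari and Newport~\cite{GN} picture the members of an organization passing a secret through a conference hall by whispering in pairs. Their fast strategy asks everyone who has heard the secret to display a sign, so that nobody wastes a whisper. Suppose now that even a sign is too conspicuous. A member may stand next to thousands of colleagues, only one of whom is worth talking to, and they all look alike. In this paper, we show that the secret can still travel almost as fast.

\paragraph{The Classical Telephone Model.}
In the classical model, every node calls one neighbor per round and answers all the calls it receives. Random calls already work well here: PUSH-PULL informs a graph with vertex expansion $\alpha$ in $O((1/\alpha)\log^2 n)$ rounds~\cite{G14}. The bound relies on popular nodes answering many calls at once.

\paragraph{The Mobile Telephone Model.}
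The model of~\cite{GN} gives each node one connection per round. In exchange, a node may show its neighbors a $b$-bit tag. On static graphs, three facts were proved in~\cite{GN}. An offline schedule of length $O((1/\alpha)\log n)$ always exists. For $b=1$, a distributed algorithm achieves $O((1/\alpha)\log^4 n)$ rounds. For $b=0$, PUSH-PULL can need $\Omega(\sqrt n)$ rounds when $\alpha$ is constant. That paper left open whether \emph{any} distributed algorithm with $b=0$ can come close to the offline bound. This is the basic case, as it differs from the classical model only by the limit on connections.

\paragraph{Results.}
In Section~\ref{sec:upper}, we answer the question positively. With $b=0$, a rumor can be spread in $O((1/\alpha)\log^{28}n)$ rounds, with high probability, on every static graph with vertex expansion $\alpha$. The linear dependence on $1/\alpha$ is optimal, as a path shows. The algorithm need not know $\alpha$, never pulls, and lets an adversary choose among competing calls. We have not tried to reduce the exponent, and we regard the algorithm as a statement about the model and not as a practical protocol.

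The source coordinates the algorithm through \emph{meetings}, in which it collects what the informed nodes know and sends back instructions. A meeting after every round would let it follow the offline schedule, but this takes $O((1/\alpha)^2\log^2 n)$ rounds. To be linear in $1/\alpha$ we may hold only $\polylog n$ meetings. The source must therefore advise nodes that it has never seen.

It does so by treating the informed nodes as a sample of the graph. From this sample it learns \emph{filters}, which let most nodes restrict their random calls to lists of at most $\sigma$ neighbors. We prove that pushing with such filters reaches any large set of nodes, except with probability exponentially small in $n/\sigma$. Filters for lists of size $\sigma/2$ can be described with about $n/\sigma$ names. A union bound then shows that the new informed nodes are a good enough sample to learn those filters. After $\log n$ halvings of $\sigma$, most nodes are informed.

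In Section~\ref{sec:lower}, we show that the algorithm's two demands on the model cannot be dropped. There are graphs of constant expansion on which every algorithm with $b=0$ needs $\Omega(\sqrt n)$ rounds if nodes do not know their neighbors' names. If they do know the names but a connection carries only $B$ bits, then $\Omega(\sqrt n/(B+\log n))$ rounds are needed. The $b=1$ algorithm of~\cite{GN} uses no names and sends only the rumor. So without names, or with short messages, one advertised bit gives an exponential speedup.

\paragraph{Back in the Conference Hall.}
The members can do without signs if they know who stands next to them and can whisper long lists of names. If they are strangers, or their whispers are brief, then in some crowds no strategy is fast.

\section{Related Work}

Daum, Kuhn and Maus~\cite{DKM} studied what happens when a node answers just one pull request. If the request is chosen at random, the slowdown is $O((\Delta/\delta)\log n)$, where $\Delta$ and $\delta$ are the maximum and minimum degree. For the mobile telephone model with $b=0$, Newport~\cite{N17a} proved a bound of $O((1/\alpha)\Delta^2\log^2 n)$, which also holds in changing graphs. It is reported in~\cite{N17b} as the best known even for static graphs. We know of no earlier bound for $b=0$ that is polylogarithmic on all graphs of constant expansion. The fast algorithms in~\cite{N17a,N17b,NWZ} use tags. The gossip model of~\cite{N17b} limits a connection to $O(1)$ rumors and $\polylog n$ further bits, and our lower bound shows that tags are then unavoidable.

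In the classical model, Censor-Hillel et al.~\cite{CHKM} and Haeupler~\cite{H15} use neighbor names and long messages to spread a rumor in time close to the diameter. Dufoulon, Moses and Pandurangan~\cite{DMP} study this problem with short messages. All of these algorithms let a node answer arbitrarily many calls in a round.

Our analysis borrows several ideas. Reversing time to turn pushes into pulls is standard~\cite{CLP,G11}. Our starting point was Giakkoupis's theorem that PULL alone meets the conductance bound from a start node of high degree~\cite{G11}. Counting the growth of the boundary as progress comes from~\cite{GS,G14}. Lemma~\ref{lem:sim} is a form of Sauerwald's comparison of synchronous and asynchronous PUSH~\cite{S10}. The union bound over short descriptions is Occam's razor~\cite{BEHW}, and Lemma~\ref{lem:sound} is in the spirit of expander pruning~\cite{SW}. Our hard graphs are a randomized variant of the graph that defeats PUSH-PULL in~\cite{GN}.

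\section{Preliminaries}

Let $G=(V,E)$ be a connected graph with $n$ nodes. We write $N(u)$ for the neighbors of $u$, and $\partial A$ for the nodes outside $A$ with a neighbor in $A$. The \emph{vertex expansion} is the minimum of $|\partial A|/|A|$ over $0<|A|\le n/2$. Throughout, $\alpha\in(0,1]$ is a lower bound on it. Logarithms have base 2.

\begin{fact}\label{fact:exp}
Every $A\subseteq V$ satisfies $|\partial A|\ge(\alpha/2)\min\{|A|,n-|A|\}$.
\end{fact}

For $|A|>n/2$, this follows by applying the definition to $V\setminus(A\cup\partial A)$, whose boundary lies in $\partial A$. We also use the following form of the Chernoff bound, and the lower bound for unique disjointness.

\begin{fact}\label{fact:chernoff}
Let $c$ be a sum of independent indicators with mean $h$. Let $0<\varepsilon\le1$ and $\gamma>0$. Each of the events $c>(1+\varepsilon)h+\gamma$ and $h>(1+\varepsilon)c+\gamma$ has probability at most $e^{-\varepsilon\gamma/2}$.
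\end{fact}

\begin{fact}[\cite{KS,R92}]\label{fact:disj}
Alice and Bob hold subsets of $[d]$ that share at most one element. Deciding whether they share one, with error at most $1/3$ and public coins, takes $\Omega(d)$ bits of communication.
\end{fact}

\section{Model and Problem}

We use the mobile telephone model of~\cite{GN} with no tags ($b=0$) and a static graph ($\tau=\infty$). Nodes have distinct names, and node $u$ knows the set $N(u)$ of its neighbors' names. In each synchronous round, a node either sends a proposal to one neighbor (it \emph{calls} that neighbor) or listens. A listener may accept one of the proposals it receives. The two nodes are then connected for this round and may exchange any amount of information. In our upper bound, an adversary may decide which proposal is accepted. In our lower bounds, the listener sees all its proposals and decides.

In the \emph{rumor spreading problem}, a source starts with a rumor that all nodes must learn. A node that knows it is \emph{informed}. We assume that a polynomial upper bound on $n$ is known. \emph{With high probability} means with probability at least $1-n^{-c}$, for any desired constant $c$.

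\section{Rumor Spreading with $b=0$}\label{sec:upper}

This section proves our main result.

\begin{theorem}\label{thm:main}
In the mobile telephone model with $b=0$ and $\tau=\infty$, there is a randomized algorithm that solves rumor spreading in $O((1/\alpha)\log^{28}n)$ rounds, with high probability, on every graph with vertex expansion at least $\alpha$. It does not need to know $\alpha$, and only informed nodes send proposals.
\end{theorem}

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:learn} shows how its filters are learned. Section~\ref{sec:cones} analyzes pushing with fixed filters. Section~\ref{sec:finish} joins these parts using vertex expansion.

Until the final proof, assume that $\alpha$ is known. Fix an integer $\ell=\Theta(\log n)$ that is at least $\log n$ and exceeds a large constant. With $c_1$ a large integer constant, set
\begin{gather*}
L=4\ell,\qquad \gamma=10L\ell,\qquad \theta=800\gamma L(L+1),\qquad K=\ell(L+1)(\theta+1),\\
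M=c_1\ell^8,\qquad \rho=\lceil256\ell/\alpha\rceil,\qquad t_0=200KM\rho,\qquad T=(\ell+2)t_0 .
\end{gather*}
Thus $\theta=O(\ell^4)$, $K=O(\ell^6)$ and $T=O(\ell^{16}/\alpha)$.

\subsection{The Algorithm}\label{sec:alg}

\paragraph{Calling Rounds and Meetings.}
In a \emph{calling round}, informed nodes may call, and uninformed nodes listen. An uninformed node that is called at least once accepts some call. It learns the rumor and the current instructions, and the accepted caller becomes its parent. So every called node is informed after the round, whatever the adversary does.

The parent edges created in one calling round form a matching. By replaying these matchings from last to first, the source collects the neighbor sets of all informed nodes. By replaying them from first to last, it sends instructions to all informed nodes. We call this a \emph{meeting}. It informs no new node, and its length is twice the number of calling rounds so far.

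\paragraph{Passes.}
The algorithm runs one \emph{pass} for each $\mu=2^\ell,2^{\ell-1},\dots,1$. A pass starts with at most $\mu$ uninformed nodes and should end with at most $\mu/2$. Fix a pass. Let $S$ be the set of nodes informed at its start, and let $U=V\setminus S$. \emph{These two sets stay fixed during the pass.} In the analysis we may assume $\mu/2<|U|\le\mu$, so $\mu<2n$. Put
\[
\beta=\mu/\rho\le\alpha\mu/(256\ell).
\]
The pass goes through the \emph{scales} $\sigma=\mu,\mu/2,\dots,1$. At scale $\sigma$ we write
\[
m=96\,\theta(L+1)\mu/\sigma,\qquad \lambda=\max\{\sigma,\rho\}.
\]

\paragraph{Plans.}
The instructions for one scale form a plan.

\begin{definition}\label{def:plan}
A \emph{plan} $H$ at scale $\sigma$ consists of a sequence $X$ of distinct nodes, a set $Q\subseteq U$ of at most $m$ nodes, and, for $1\le i\le\ell$ and $0\le j\le L$, a sequence $Z_{i,j}$ of at most $m$ nodes of $U$, with repetitions allowed. It must be possible to assign \emph{stars} $\Sigma(v)\subseteq N(v)\cap U$ as follows.
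\begin{enumerate}
\item Each $v\in X$, in order, receives its $\lambda$ lowest-named neighbors in $U$ that lie in no earlier star.
\item Each $v\in C=(S\setminus X)\cup Q\cup\bigcup_i Z_{i,0}$ receives all its neighbors in $U$ that lie in no star of $X$. We require that there are at most $\lambda$ of them, and that $C\cap X=\emptyset$.
\end{enumerate}
The nodes of $X\cup C$ are the \emph{centers}, and $D$ is the union of all stars.
\end{definition}

The stars of $X$ are disjoint, so
\begin{equation}\label{eq:stars}
|X|\le\mu/\lambda=\min\{\mu/\sigma,\beta\},\qquad\text{and}\qquad N(v)\cap U\subseteq D\ \text{ for all }v\in C.
\end{equation}
Given $G$ and $U$, a plan is described by $O(\ell^2m)$ nodes and separators. Hence, for an absolute constant $c_0$,
\begin{equation}\label{eq:count}
\text{there are at most }\exp(c_0\ell^8\mu/\sigma)\text{ plans at scale }\sigma.
\end{equation}

The \emph{popularity} $c_{i,j}(x)$ is the number of entries of $Z_{i,j}$ adjacent to $x$. A \emph{filter} is a triple $(i,j,k)$ with $i,j$ as above and $k\in\{0,\dots,\theta\}$. There are $K$ filters. A \emph{state} $s=(z,i,j,k)$ consists of a node $z\in U$ and a filter. Its \emph{list} is
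\[
\Lambda(s)=\{x\in N(z)\cap U:\ c_{i,j}(x)\le k\}.
\]
The centers and the entries of the $Z_{i,j}$ will always be informed nodes. The source announces a plan together with $S$ and the neighbor sets of these nodes. Any node that receives the announcement can compute its own lists.

\paragraph{Spreading.}
The \emph{spreading step} of a plan has two parts.
\begin{quote}
First, in $\rho$ calling rounds, each center whose star has at most $\rho$ members calls them all.

Then, in each of $12(K+1)T$ calling rounds, every informed node picks one of $K+1$ options uniformly: one of the filters, or its star. It calls a uniformly random member of the corresponding list or star. If that set is empty or undefined, it does nothing.
\end{quote}
The \emph{empty plan} $H_0$ at scale $\mu$ has $X$, $Q$ and all $Z_{i,j}$ empty. A pass runs as follows.
\begin{quote}
Hold a meeting, and run the spreading step of $H_0$ twice. Then, for $\sigma=\mu/2,\dots,1$, learn a plan at scale $\sigma$ by Lemma~\ref{lem:learn}, announce it, and run its spreading step.
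\end{quote}

\subsection{Learning a Plan}\label{sec:learn}

We measure the quality of a plan with a random walk. The walk asks for short lists, and each list must contain the node that the walk just came from.

\begin{definition}
The \emph{$i$-walk} from $u\in U$ starts with $z_0=u$ and $k_0=0$. At step $j$, it \emph{fails} if $k_j>\theta$ or if the state $s_j=(z_j,i,j,k_j)$ has $|\Lambda(s_j)|>\sigma$. Otherwise, it ends without failing if $j=L$ or $\Lambda(s_j)=\emptyset$. Otherwise, it continues with
\[
z_{j+1}\text{ uniform in }\Lambda(s_j),\qquad k_{j+1}=c_{i,j+1}(z_j).
\]
Node $u$ is \emph{certified} if, for some $i$, its $i$-walk fails with probability at most $1/2$. The least such $i$ gives its \emph{certifying walk}. Let $\Fail(H)$ be the set of uncertified nodes in $U\setminus(X\cup Q)$.
\end{definition}

The choice of $k_{j+1}$ ensures that $z_j\in\Lambda(s_{j+1})$. In words, the walk moves to a neighbor that is no more popular than the node it came from. The symmetry of adjacency keeps these popularities from building up, which is the point of the next proof.

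\begin{lemma}\label{lem:learn}
With $O(\ell^2)$ meetings and $O(\ell^9)$ calling rounds, the source can compute a plan $H$ at a given scale $\sigma$ such that no node informed at the start of this computation lies in $\Fail(H)$. The computation succeeds with probability at least $1-2^{-3\ell}$.
\end{lemma}

\begin{proof}
The source holds a meeting and builds $X$ greedily. While some informed node outside $X$ has more than $\lambda$ neighbors in $U$ that lie in no star yet, it appends that node to $X$. Let $Q_1$ be the set of informed nodes in $U\setminus X$. Every node of $(S\setminus X)\cup Q_1$ now meets the requirement in part 2 of Definition~\ref{def:plan}.

We proceed in iterations $i=1,2,\dots$. If $|Q_i|\le m$, we set $Q=Q_i$, leave the remaining sequences empty, and stop. Otherwise we construct $Z_{i,0},\dots,Z_{i,L}$ and remove at least half of $Q_i$, all of it certified, to get $Q_{i+1}$. At most $\ell$ such iterations occur. We describe one, dropping the index $i$ from $Z_{i,j}$ and $c_{i,j}$.

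\paragraph{Step \#1: Sample the Walk.}
The source starts $L+1$ groups of $m$ independent $i$-walks, numbered $0,\dots,L$. Each walk starts at an independent uniform node of $Q_i$. The sequence $Z_j$ lists the nodes $z_j$ of those walks in group $j$ that reach step $j$. This is well defined, because generating $z_j$ requires only $Z_0,\dots,Z_{j-1}$.

The source makes all random choices. To advance the walks by one step, it has each current node call the next nodes chosen for it. It then holds a meeting to learn their neighbor sets.

Given $Z_0,\dots,Z_{j-1}$, let $\pi_j(z)$ be the probability that a fresh walk from a uniform node of $Q_i$ reaches step $j$ with $z_j=z$. Then $c_j(x)$ is binomial with mean
\[
h_j(x)=m\sum_{z\in N(x)}\pi_j(z).
\]
Let $\varepsilon=1/L$. By Fact~\ref{fact:chernoff}, we may assume that for all $j$ and all $x\in U$,
\begin{equation}\label{eq:conc}
c_j(x)\le(1+\varepsilon)h_j(x)+\gamma\qquad\text{and}\qquad h_j(x)\le(1+\varepsilon)c_j(x)+\gamma .
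\end{equation}
In particular, $c_j(x)\le\theta$ implies $h_j(x)\le3\theta$.

\paragraph{Step \#2: Bound the Popularities.}
Fix all the $Z_j$, and consider a fresh walk from a uniform node of $Q_i$. Let $\kappa_j$ be the expectation of $k_j$, counted as zero if step $j$ is not reached. Since adjacency is symmetric,
\[
\sum_z\pi_j(z)h_{j+1}(z)=\sum_x\pi_{j+1}(x)h_j(x).
\]
Also $c_j(z_{j+1})\le k_j$, so $\sum_x\pi_{j+1}(x)c_j(x)\le\kappa_j$. Using both parts of~\eqref{eq:conc},
\[
\kappa_{j+1}\le\sum_z\pi_j(z)c_{j+1}(z)\le(1+\varepsilon)\sum_x\pi_{j+1}(x)h_j(x)+\gamma\le(1+\varepsilon)^2\kappa_j+3\gamma .
\]
As $\kappa_0=0$, we get $\kappa_j\le3e^2\gamma L\le23\gamma L$ for all $j\le L$. By Markov's inequality, the walk reaches step $j$ with $k_j>\theta$ with probability at most $1/(32(L+1))$.

\paragraph{Step \#3: Bound the List Sizes.}
Lists grow with $k$, and
\[
\sum_z\pi_j(z)\,|\Lambda(z,i,j,\theta)|=\sum_{x\in U:\ c_j(x)\le\theta}\frac{h_j(x)}m\le\frac{3\theta\mu}{m}=\frac{\sigma}{32(L+1)}.
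\]
So the walk fails at step $j$ through a long list with probability at most $1/(32(L+1))$. Its total failure probability is at most $1/16$. Hence at least half of the nodes of $Q_i$ have failure probability at most $1/8$.

\paragraph{Step \#4: Find the Certified Nodes.}
The source runs $160\ell$ independent tests in parallel. In a test, each state it encounters is given one independent uniform member of its list. One walk starts at every node of $Q_i$ and follows these choices. A walk never repeats a state, so each walk has the correct distribution. The walks are advanced as in Step \#1.

By Hoeffding's inequality, we may assume that each node's observed failure rate is within $1/8$ of its failure probability. The source removes the nodes with observed rate at most $1/4$. They are all certified, and by Step \#3 they make up at least half of $Q_i$.

\paragraph{Step \#5: Bound the Cost.}
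In Step \#4, a node makes at most $160\ell K$ calls per step. In Step \#1, we have $m\pi_0(x)\le1$ since $|Q_i|>m$. If $\pi_{j+1}(x)>0$, then $c_j(x)\le\theta$, so $m\pi_{j+1}(x)\le h_j(x)\le3\theta$. Thus a node hosts at most $3\theta$ walks of each unfinished group in expectation. By Fact~\ref{fact:chernoff}, we may assume that it hosts at most $7\theta(L+1)\le160\ell K$ walks in total.

We allot $160\ell K$ calling rounds and one meeting to each of the $O(\ell L)$ steps, which gives the stated cost. We assumed $n\cdot\mathrm{poly}(\ell)$ events, each of which fails with probability at most $2e^{-5\ell}$. A union bound finishes the proof.
\end{proof}

\subsection{Cone Analysis}\label{sec:cones}

Fix a plan $H$ at scale $\sigma$. Its \emph{arrow process} consists of the following independent Poisson processes on the time interval $[0,T]$.
\begin{itemize}
\item For each state $s$ at a node $z$ and each $x\in\Lambda(s)$, \emph{list arrows} $z\to x$ arrive at rate $1/|\Lambda(s)|$.
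\item For each center $v$ and each $x\in\Sigma(v)$, \emph{star arrows} $v\to x$ arrive at rate $1/\min\{\sigma,|\Sigma(v)|\}$.
\end{itemize}
We read this process backward. The \emph{cone} of $F\subseteq U$ at age $t$ is the set $A_t\subseteq U$ of nodes that have a path to $F$, possibly empty, along list arrows with increasing times in $[T-t,T]$. The cone is \emph{caught} at age $t$ if a star arrow at time $T-t$ points into $A_t$. When we give no age, we mean the cone at age $T$, and being caught at any age. The cone of $F$ is the union of the cones of its members. It is caught exactly when one of those is caught.

\begin{lemma}\label{lem:sim}
Suppose all centers are informed. The spreading step can be coupled with the arrow process so that, with probability at least $1-2^{-5\ell}$, it informs every node whose cone is caught or contains a node that was informed before the step.
\end{lemma}

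\begin{proof}
A star with more than $\sigma$ members has at most $\rho$. It is therefore informed in the first part of the step, and we can ignore its arrows. Let $I$ be the informed set after that part. The other arrows can be generated by giving each node a Poisson clock of rate $K+1$, and letting it make the random choice of the second part at each ring. Spread the rumor from $I$ along these choices in continuous time. By time $T$ it reaches every node named in the lemma.

Number the rings of each node from the moment the rumor reaches it. By memorylessness, the waiting times and choices of these rings can be drawn in advance, all independently. In the real step, let the $r$th choice of a node, once it is informed, be the choice of its $r$th ring.

The continuous route to a node gives a \emph{chain} of rings. A chain starts with the first ring of a node in $I$. After each ring, it goes either to the next ring of the same node or to the first ring of the called node, and it never returns to a node. A node reached by a chain of $q$ rings is informed within $q$ real rounds.

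Let $q=12(K+1)T$. Given the choices, there are at most $n2^q$ chains of $q$ rings. Each finishes by time $T$ with probability at most $((K+1)T)^q/q!\le(e/12)^q$. So, except with probability $n2^{-q}\le2^{-5\ell}$, every chain that finishes by time $T$ has fewer than $q$ rings.
\end{proof}

\paragraph{A Potential for Cones.}
A cone grows as a Markov chain. For $A\subseteq U$, write $a(s)=|\Lambda(s)\cap A|$. When the cone equals $A$, a node $z\in U\setminus A$ joins it at rate
\[
r(z)=\sum_{s\text{ at }z}\frac{a(s)}{|\Lambda(s)|},
\]
where empty lists are omitted. Let $\chi(A)$ be the rate of star arrows into $A$, so that $\chi(A)\ge|A\cap D|/\sigma$. Let $\Gamma(A)$ be the set of certified nodes in $U\setminus A$ whose certifying walk starts in a state $s$ with $a(s)\ge1$.

Fix $W\subseteq U$. Let $\load(s)$ be the sum, over the certified nodes of $W$, of the probability that the certifying walk visits $s$. Define
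\[
\Psi(A)=\sum_{z\in W}\ \sum_{s\text{ at }z}\bigl(1+\load(s)\bigr)\Bigl(\mathbf 1[z\in A]+\log\bigl(1+a(s)\bigr)\Bigr).
\]
Every term is nondecreasing in $A$. The loads sum to at most $(L+1)|W|$, so $0\le\Psi\le4K\ell|W|$. Write $\Psi'(z)=\Psi(A\cup\{z\})-\Psi(A)$.

The next lemma is the core of the analysis. It says that $\Psi$ grows at a rate proportional to $|\Gamma(A)|$, even if each jump is truncated at about $\sigma$.

\begin{lemma}\label{lem:drift}
If $U\setminus W\subseteq A\subseteq U$, then
$\displaystyle\sum_{z\in U\setminus A}r(z)\min\{\Psi'(z),2K\sigma\}\ge|\Gamma(A)|/8$.
\end{lemma}

\begin{proof}
Assume $\Gamma(A)\ne\emptyset$. Put one unit of mass on each node of $\Gamma(A)$, and let it flow according to the law of that node's certifying walk. At each step $j=0,\dots,L$, apply the following rules in order.
\begin{enumerate}
\item Mass that arrives at a node of $A$ is stopped.
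\item Mass whose walk fails at this step is discarded.
\item Let $w(s)$ be the remaining mass at a state $s$ of step $j$. If $w(s)>2^{-j}a(s)$, call $s$ \emph{overfull} and stop its mass. If $0<w(s)\le2^{-j}a(s)$, call $s$ \emph{live}.
\end{enumerate}
Only mass at live states moves on. Live and overfull states are at nodes of $U\setminus A\subseteq W$, and they satisfy $w(s)\le\load(s)$. No state of step $0$ is overfull. A live state has a nonempty list, so no walk ends there before step $L$.

At most $|\Gamma(A)|/2$ mass is discarded. The live states of step $L$ hold at most $2^{-L}Kn^2\le1/4$. So at least $|\Gamma(A)|/4$ mass is stopped. We turn this mass into \emph{credits} for nodes $z\notin A$. Each credit is covered by a different term of $\Psi'(z)$.

\paragraph{Mass Stopped by Rule 1.}
For each live state $s$ at $z$, give $z$ the credit $w(s)$. The indicator term of $s$ covers it. Since $w(s)\le a(s)\le\sigma$, node $z$ gets at most $K\sigma$ in this way. The mass that moves from $s$ into $A$ is at most $w(s)a(s)/|\Lambda(s)|\le r(z)w(s)$. So these credits, weighted by $r$, sum to at least the mass stopped by rule 1.

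\paragraph{Mass Stopped by Rule 3.}
Let $s'$ be an overfull state of step $j+1$. Call $z$ a \emph{sender} if a live state at $z$ sends mass to $s'$. Every sender lies in $\Lambda(s')\setminus A$, because each list of a walk contains the previous node. Let $\eta$ be the sum of $r(z)$ over the senders. A live state $s$ sends at most $w(s)/|\Lambda(s)|\le2^{-j}a(s)/|\Lambda(s)|$ to $s'$. Hence
\[
2^{-j-1}a(s')<w(s')\le2^{-j}\eta,
\]
which gives $a(s')<2\eta$ and $w(s')\le\eta$.

Give each sender the credit $w(s')/(2\eta)\le1/2$. Since $\log(1+p)\ge p$ on $[0,1]$, adding a sender to $A$ raises the logarithmic term of $s'$ by at least
\[
\frac{1+w(s')}{1+a(s')}\ge\frac{1+w(s')}{1+2\eta}\ge\frac{w(s')}{2\eta}.
\]
So the credit is covered. Weighted by $r$, the credits for $s'$ sum to $w(s')/2$. A node is a sender for at most $K\sigma$ states, so it gets at most $K\sigma/2$ in this way.

\medskip
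The total credit of $z$ is thus at most $\min\{\Psi'(z),2K\sigma\}$. The weighted sum of all credits is at least half the stopped mass, which proves the lemma.
\end{proof}

Bounded jumps give an exponential tail.

\begin{lemma}\label{lem:tail}
Let $J,g>0$. Suppose that every set $A$ in a family $\mathcal A$ satisfies
\[
\chi(A)+\sum_{z\in U\setminus A}r(z)\min\{\Psi'(z)/J,1\}\ge g .
\]
Given its past, a cone stays in $\mathcal A$ and uncaught for a further time $t$ with probability at most $\exp(4K\ell|W|/J-gt/2)$.
\end{lemma}

\begin{proof}
Let $\Phi_t=e^{-\Psi(A_t)/J}$ while the cone is uncaught and has stayed in $\mathcal A$, and let $\Phi_t=0$ afterward. Since $1-e^{-x}\ge\min\{x,1\}/2$ for $x\ge0$, we have $\frac{d}{dt}E[\Phi_t]\le-(g/2)E[\Phi_t]$. So $E[\Phi_t]\le e^{-gt/2}$. On the event in question, $\Phi_t\ge e^{-4K\ell|W|/J}$.
\end{proof}

\subsection{Connecting Cones to Vertex Expansion and Proving Theorem~\ref{thm:main}}\label{sec:finish}

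Call a subset of $U$ \emph{large} if it has at least $\mu/8$ nodes. The first spreading step of a pass serves to reach large sets.

\begin{lemma}\label{lem:start}
Under the empty plan, the cone of any fixed large set is caught with probability at least $1-2^{-5\ell}$.
\end{lemma}

\begin{proof}
Under $H_0$, every list or star of a node consists of all its neighbors in $U$, and no walk fails. So $\Gamma(A)=\partial A\cap U$.

Divide the time into $\ell+2$ stages of length $t_0$. At the start of a stage, let $W$ be the part of $U$ outside the cone, and suppose $W\neq\emptyset$. Let $\mathcal A$ consist of the sets $A\supseteq U\setminus W$ with $|U\setminus A|>|W|/2$. These sets have $|A|\ge\mu/8\ge|W|/8$, so Fact~\ref{fact:exp} gives $|\partial A|\ge\alpha|W|/16$.

Each node of $\partial A\cap S$ contributes at least $1/(1+|W|)$ to $\chi(A)$. Take $J=4K\ell|W|$, so that $\Psi'(z)\le J$. By Lemma~\ref{lem:drift}, the sum in Lemma~\ref{lem:tail} is at least $|\partial A\cap U|/(32K\ell|W|)$. That lemma therefore applies with $g=\alpha/(512K\ell)$. Except with probability $\exp(1-gt_0/2)\le e^{1-50M}$, the stage catches the cone or halves its complement in $U$.

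After $\ell+1$ such stages, an uncaught cone equals $U$. Since $G$ is connected, $\chi(U)\ge1$. So the last stage catches the cone except with probability $e^{-t_0}$.
\end{proof}

\paragraph{Sound Plans.}
A learned plan need not certify every node. It is enough that the uncertified nodes lie on or behind a small vertex cut.

\begin{definition}
A plan $H$ at scale $\sigma$ is \emph{sound} if there are sets $P,Y\subseteq V$ with
\[
X\cup\Fail(H)\subseteq P\cup Y,\qquad\partial P\subseteq Y,\qquad|P|\le n/2,\qquad|Y|\le2\beta\log(\mu/\sigma).
\]
For $A\subseteq U$, let $\val(A)=|A\cap D|+|\Gamma(A)|$. A set $F\subseteq U$ \emph{escapes} under $H$ if $\val(A)\ge\beta$ for every $A$ with $F\subseteq A\subseteq U$ that is not large.
\end{definition}

The empty plan is sound, with $P=Y=\emptyset$. The empty set never escapes.

\begin{lemma}\label{lem:sound}
Let $H$ be a sound plan at scale $\sigma$.
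\begin{enumerate}
\item Every subset of $U$ with at least $\mu/16$ nodes escapes under $H$.
\item If $H'$ is a plan at scale $\sigma/2$ and $\Fail(H')$ does not escape under $H$, then $H'$ is sound.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P,Y$ witness that $H$ is sound. Then $|Y|\le2\beta\ell\le\alpha\mu/128$, and expansion gives $|P|\le\mu/128$. We claim that for every $A\subseteq U$,
\begin{equation}\label{eq:edge}
\text{a node $u\notin P\cup Y$ with a neighbor $x\in A\setminus D$ lies in $A\cup\Gamma(A)$.}
\end{equation}
Indeed, $u\notin X\cup\Fail(H)$, and $u\notin C$ by~\eqref{eq:stars}. So $u$ is a certified node of $U$. By~\eqref{eq:stars} again, $c_{i,0}(x)=0$ for all $i$. So $x$ is in the first list of the certifying walk of $u$, which proves the claim.

For part 1, suppose $\mu/16\le|A|<\mu/8$ and $\val(A)<\beta$. Let $A'=A\setminus(D\cup P\cup Y)$. Then $\mu/32\le|A'|\le n/2$. No node of $P$ is adjacent to $A'$, since $\partial P\subseteq Y$. So~\eqref{eq:edge} gives $\partial A'\subseteq Y\cup(A\cap D)\cup\Gamma(A)$. Hence $|\partial A'|<\alpha\mu/128+\beta<\alpha\mu/32$, contradicting expansion.

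For part 2, take $A\supseteq\Fail(H')$ with $|A|<\mu/8$ and $\val(A)<\beta$. Here $D$, $\Gamma$ and $\val$ refer to $H$. Let $X'$ be the first sequence of $H'$, and put
\[
P'=P\cup(A\setminus D),\qquad Y'=Y\cup(A\cap D)\cup\Gamma(A)\cup X'.
\]
These sets cover $X'\cup\Fail(H')$, and $\partial P'\subseteq Y'$ by~\eqref{eq:edge}. Also $|P'|\le\mu/128+\mu/8\le n/2$. Finally, $|Y'|\le|Y|+2\beta$ by~\eqref{eq:stars}.
\end{proof}

\paragraph{Reaching Every Escaping Set.}
Let $R(H)$ be the set of nodes $x\in U$ such that the cone of $\{x\}$ is caught or large. This set depends only on the arrow process of $H$. We use cones of single nodes because there are at most $n$ of them, so the previous scale can be made to reach all the large ones.

\begin{lemma}\label{lem:hit}
If $H$ is a sound plan at scale $\sigma$ and the fixed set $F$ escapes under $H$, then
$\Pr[R(H)\cap F=\emptyset]\le\exp(-M\mu/\sigma)$.
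\end{lemma}

\begin{proof}
Take $W=U$ and $J=2K\sigma$. By Lemma~\ref{lem:drift}, every set $A$ with $\val(A)\ge\beta$ meets the condition of Lemma~\ref{lem:tail} with $g=\beta/(16K\sigma)$. So a cone that currently equals an escaping set is caught or large after a further time $t_0$, except with probability
\[
\exp\Bigl(\frac{2\ell\mu}{\sigma}-\frac{\beta t_0}{32K\sigma}\Bigr)\le\exp(-4M\mu/\sigma).
\]

Follow the cone of $F_1=F$ for time $t_0$. If it is caught, then $F$ meets $R(H)$. If it is large, split $F_1$ into two halves as evenly as possible. One half, $F_2$, has a cone of at least $\mu/16$ nodes at this age. That cone is an escaping set by Lemma~\ref{lem:sound}. Follow it for a further time $t_0$, and continue in the same way. Each choice depends only on the arrows read so far, so the bound above applies to every stage.

The set $F_{\ell+1}$ is a single node. If no stage fails, then either some cone is caught or this node has a large cone. In both cases $F$ meets $R(H)$. The total failure probability is at most $(\ell+1)\exp(-4M\mu/\sigma)\le\exp(-M\mu/\sigma)$.
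\end{proof}

\begin{lemma}\label{lem:pass}
A pass that starts with at most $\mu$ uninformed nodes ends with at most $\mu/2$, with probability at least $1-2^{-2\ell}$.
\end{lemma}

\begin{proof}
Draw in advance an independent arrow process for \emph{every} plan at every scale. Draw one more for the first spreading step of the pass. The plan chosen at a scale depends only on the source's coins and on earlier steps. So its arrow process is still fresh, and we can couple its spreading step with that process by Lemma~\ref{lem:sim}.

Define the \emph{targets} of a sound plan $H$ at scale $\sigma$ as follows. If $\sigma=1$, they are all large sets. If $\sigma\ge2$, then every plan $H'$ at scale $\sigma/2$ contributes
\begin{itemize}
\item the set $\Fail(H')$, if it escapes under $H$; and
\item every large cone of a single node in the arrow process of $H'$.
\end{itemize}
All targets escape under $H$, and they are independent of the arrow process of $H$. By~\eqref{eq:count}, there are at most $\exp((3c_0\ell^8+\ell+1)\mu/\sigma)$ pairs of a sound plan at scale $\sigma$ and one of its targets. Choose $c_1$ large compared with $c_0$. Lemma~\ref{lem:hit} and a union bound show that, except with probability $2^{-4\ell}$,
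\begin{equation}\label{eq:all}
R(H)\text{ meets every target of }H,\text{ for every sound plan }H\text{ at every scale.}
\end{equation}
By Lemmas~\ref{lem:start} and~\ref{lem:sim}, except with probability $2^{-3\ell}$, the first spreading step informs a node in every large single-node cone of the second. Assume these events. Assume also that all couplings and all uses of Lemma~\ref{lem:learn} succeed. The total failure probability is at most $2^{-2\ell}$.

We claim that at each scale the chosen plan $H$ is sound, and that each of its large single-node cones contains an informed node when its spreading step begins. This holds for the second run of $H_0$. If it holds for $H$, then the spreading step informs all of $R(H)$, by Lemma~\ref{lem:sim}. By Lemma~\ref{lem:learn}, the next plan $H'$ has $\Fail(H')\cap R(H)=\emptyset$. By~\eqref{eq:all}, the set $\Fail(H')$ does not escape under $H$. So $H'$ is sound by Lemma~\ref{lem:sound}. Also by~\eqref{eq:all}, the informed set $R(H)$ meets each large single-node cone of $H'$. This proves the claim.

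At scale $1$, the informed set $R(H)$ meets every large set. So fewer than $\mu/8$ nodes remain uninformed.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}).]
By Lemma~\ref{lem:pass}, the $\ell+1$ passes inform every node with probability at least $1-2^{-\ell}$. They contain $O(\ell^2)$ spreading steps, each of $O(KT)=O(\ell^{22}/\alpha)$ calling rounds, and $O(\ell^2)$ uses of Lemma~\ref{lem:learn}. So there are $O(\ell^{24}/\alpha)$ calling rounds and $O(\ell^4)$ meetings. The total is $O(\ell^{28}/\alpha)$ rounds.

This bound on the length holds whether or not the assumed $\alpha$ is correct, provided the source abandons any computation that exceeds its allotted rounds. At a meeting, the source can tell whether an informed node still has an uninformed neighbor. It can therefore try $\alpha=1,1/2,1/4,\dots$ until none does. The costs of these attempts form a geometric series.
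\end{proof}

\begin{corollary}
With $b=0$ and $\tau=\infty$, and with no designated source, the nodes can elect a leader and learn all initial inputs in $O((1/\alpha)\log^{30}n)$ rounds, with high probability.
\end{corollary}

\begin{proof}
For each guess of $\alpha$ and each $p\in\{2^{-1},\dots,2^{-\ell}\}$, run $O(\ell)$ fresh trials of a fixed length. In a trial, each node becomes a source with probability $p$, and every other node joins the first tree that reaches it. A source that finds no edge leaving its tree is the only source, and its tree spans $G$. It ends the algorithm with a meeting that gives all inputs to all nodes. For some $p$, a trial has exactly one source with constant probability. So, with high probability, some trial succeeds by the first correct guess of $\alpha$.
\end{proof}

\section{Lower Bounds with $b=0$}\label{sec:lower}

We consider two weaker models. In the \emph{port model}, a node sees only numbered ports and does not initially know which neighbor is behind which port. Messages remain unbounded. In the \emph{$B$-bit model}, nodes know their neighbors' names, which have $O(\log n)$ bits, but a connection carries at most $B$ bits.

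\begin{theorem}\label{thm:lower}
Let $b=0$ and $\tau=\infty$. Consider a randomized algorithm that solves rumor spreading in $t$ rounds, with probability at least $1/2$, on all $n$-node graphs with vertex expansion at least $1/6$. For $n$ of the form $2d^2+2d$, we have $t=\Omega(\sqrt n)$ in the port model, and $t=\Omega(\sqrt n/(B+\log n))$ in the $B$-bit model.
\end{theorem}

\paragraph{The Graph.}
Let $k=d^2$. There are \emph{left} nodes $u_1,\dots,u_k$, which form a clique and include the source. There are \emph{right} nodes $v_1,\dots,v_k$, and a \emph{matching edge} joins the \emph{partners} $u_i$ and $v_i$. Finally, there are $d$ pairs of \emph{hubs}. Each left or right node $x$ has an independent uniform index $J(x)\in[d]$. It is adjacent to one uniformly chosen hub from each pair other than pair $J(x)$.

Names lie in $[d]\times[n^4]$. The hubs of pair $j$ have first coordinate $j$, and the partner of $x$ has first coordinate $J(x)$. All second coordinates are independent and uniform. So, apart from clique edges, $x$ sees exactly one neighbor with each first coordinate.

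With probability $1-o(1)$, the names are distinct and every hub has at least $k/3$ left neighbors. The expansion is then at least $1/6$. To see this, let $|A|\le n/2$, and note that $k\ge n/3$. If $A$ contains a left node, then each matching edge not inside $A$ has an endpoint in $\partial A$, so $|\partial A|\ge k-n/4\ge n/12$. If $A$ contains a hub and no left node, then $|\partial A|\ge k/3$. If $A$ contains only right nodes, then $|\partial A|\ge|A|$.

A matching edge is \emph{used} once a proposal is sent along it. A node is \emph{touched} once a hub calls it or accepts its call. In $t$ rounds, at most $2dt$ nodes are touched. Below, $\varepsilon>0$ is a sufficiently small constant and $d$ is large.

\begin{lemma}\label{lem:ports}
In the port model with uniformly random port numbers, if $t\le\varepsilon d$, then at most $k/4$ matching edges are used in expectation.
\end{lemma}

\begin{proof}
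Fix the graph, the names and the coins. Expose the two ports of an edge when a proposal first crosses it. Given the history, the unexposed ports of each node are assigned uniformly. At most $2nt$ ports are exposed, so at most $4nt/d$ nodes ever have $d/2$ exposed ports. Left and right nodes have degree at least $d$. While such a node has fewer than $d/2$ exposed ports, its call through an unexposed port reaches its partner with probability at most $2/d$. So at most $6nt/d\le18\varepsilon k$ matching edges are used in expectation.
\end{proof}

\begin{lemma}\label{lem:bits}
In the $B$-bit model, if $t(B+\log n)\le\varepsilon d$, then at most $k/4$ matching edges are used in expectation.
\end{lemma}

\begin{proof}
We may tell each node its type, and tell the left nodes which names belong to left nodes. We ignore executions with repeated names, which contribute $o(k)$.

\paragraph{Step \#1: Right Nodes.}
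Until $v_i$ is touched or its matching edge is used, it receives no calls and all its calls fail. Its calls in that period follow a sequence determined by its coins, its name and its neighbors' names. These are jointly independent of $J(v_i)$. So the first $t$ entries of the sequence include $u_i$ with probability at most $t/d$. In expectation, at most $2dt+kt/d\le3\varepsilon k$ matching edges are first used from the right.

\paragraph{Step \#2: One Left Node.}
Let $\xi_i$ consist of the name of $v_i$, which includes $J(u_i)$, and the hub choices of $u_i$. Let $\Theta$ consist of all randomness other than $\xi_1,\dots,\xi_k$, including the hub names and all coins. Given $\Theta$, the $\xi_i$ are independent.

In \emph{game $i$}, node $u_i$ runs the algorithm against a helper who knows $\Theta$ but not $\xi_i$. The helper plays all other nodes as it likes, and may send $u_i$ at most $100t$ proposals. It wins if $u_i$ calls $v_i$ within $t$ rounds. Let $p_i(\Theta)$ be its best winning probability. We claim that $E[p_i]\le10^{-4}$.

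Suppose not, and let Alice and Bob hold an instance of unique disjointness. They permute $[d]$ at random, and for each $j$ they draw public uniform values $x_j,y_j,z_j\in[n^4]$. Alice gives $u_i$ a neighbor named $(j,y_j)$ if she holds $j$, and $(j,x_j)$ otherwise. Bob gives the hubs of pair $j$, in random order, the second coordinates $x_j,z_j$ if he holds $j$, and $x_j,y_j$ otherwise. The rest of $\Theta$ is drawn publicly.

If $j$ is not a common element, Alice's $j$th name is that of a uniformly chosen hub of pair $j$. If it is, her name is independent of both hubs. So when there is one common element, $(\Theta,\xi_i)$ has exactly the right distribution, and $J(u_i)$ is that element.

Alice now plays $u_i$, and Bob plays an optimal helper. They then check whether the first coordinate of any name called by $u_i$ is a common element. This takes $O(t(B+\log n))=O(\varepsilon d)$ bits. It finds the common element, if there is one, with probability at least $10^{-4}$. A constant number of repetitions contradicts Fact~\ref{fact:disj}, which proves the claim.

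\paragraph{Step \#3: All Left Nodes.}
Fix $\Theta$, and call $i$ \emph{hard} if $p_i(\Theta)\le1/100$. By Step \#2, at most $k/100$ indices are not hard, in expectation over $\Theta$.

Let one helper play all $k$ games, interleaved in any order, and reveal $\xi_i$ to it when game $i$ ends. It wins all games in a given set $I$ with probability at most $\prod_{i\in I}p_i$. Indeed, the $\xi_i$ remain independent given the transcripts. So the product over $I$ of the best conditional winning probabilities is a supermartingale. The bound also holds if game $i$ may be ended early as a loss, by a rule that depends on $\xi_i$ and on that game's transcript, since such a rule cannot raise $p_i$. Thus any fixed helper wins $k/10$ or more hard games with probability at most
\[
\binom{k}{\lceil k/10\rceil}100^{-\lceil k/10\rceil}\le(e/10)^{k/10}.
\]

\paragraph{Step \#4: The Hubs.}
Real hubs know something about the $\xi_i$, but they can say very little. Let $\Pi$ record, for each hub and round, the index of the node it calls or accepts, whether a connection forms, and the bits exchanged. There are $2^{O(dt(B+\log n))}=2^{O(\varepsilon k)}$ possible records.

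Each possible record defines a helper. It plays the hubs according to the record and relays the traffic between left nodes. Game $i$ ends as a loss if $u_i$ is about to receive more than $100t$ proposals. It also ends as a loss if $v_i$, run against the record, calls $u_i$ first. Once a game ends, the helper knows $\xi_i$ and simulates both partners itself. By Step \#3 and a union bound, with probability $1-o(1)$ none of these helpers wins $k/10$ hard games.

The helper of the true record reproduces the true execution. So if $u_i$ is first to use its matching edge, then this helper wins game $i$, or $u_i$ receives more than $100t$ proposals. The latter holds for at most $n/100\le3k/100$ nodes. The expected number of used matching edges is therefore at most
\[
\bigl(3\varepsilon+1/100+1/10+3/100+o(1)\bigr)k\le k/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:lower}).]
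Suppose $t$ meets the condition of Lemma~\ref{lem:ports} or Lemma~\ref{lem:bits}, according to the model. A right node can be informed only if it is touched or its matching edge is used. So at most $k/4+2\varepsilon k\le k/3$ right nodes are informed in expectation. The algorithm then succeeds on the random instance with probability at most $1/3$. But this instance has distinct names and expansion at least $1/6$ with probability $1-o(1)$, so the algorithm succeeds with probability at least $1/2-o(1)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Occam's razor. \emph{Information Processing Letters}, 24(6), 1987.

\bibitem{CHKM} K.~Censor-Hillel, B.~Haeupler, J.~A. Kelner, and P.~Maymounkov. Global computation in a poorly connected world: Fast rumor spreading with no dependence on conductance. In \emph{STOC}, 2012.

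\bibitem{CLP} F.~Chierichetti, S.~Lattanzi, and A.~Panconesi. Almost tight bounds for rumour spreading with conductance. In \emph{STOC}, 2010.

\bibitem{DKM} S.~Daum, F.~Kuhn, and Y.~Maus. Rumor spreading with bounded in-degree. arXiv:1506.00828, 2015.

\bibitem{DMP} F.~Dufoulon, W.~K. Moses~Jr., and G.~Pandurangan. Fast gossip-based rumor spreading using small messages. In \emph{PODC}, 2026. arXiv:2605.14376.

\bibitem{GN} M.~Ghaffari and C.~Newport. How to discreetly spread a rumor in a crowd. In \emph{DISC}, 2016. arXiv:1607.05697.

\bibitem{G11} G.~Giakkoupis. Tight bounds for rumor spreading in graphs of a given conductance. In \emph{STACS}, 2011.

\bibitem{G14} G.~Giakkoupis. Tight bounds for rumor spreading with vertex expansion. In \emph{SODA}, 2014.

\bibitem{GS} G.~Giakkoupis and T.~Sauerwald. Rumor spreading and vertex expansion. In \emph{SODA}, 2012.

\bibitem{H15} B.~Haeupler. Simple, fast and deterministic gossip and rumor spreading. \emph{Journal of the ACM}, 62(6), 2015.

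\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem{N17a} C.~Newport. Leader election in a smartphone peer-to-peer network. In \emph{IPDPS}, 2017.

\bibitem{N17b} C.~Newport. Gossip in a smartphone peer-to-peer network. In \emph{PODC}, 2017. arXiv:1705.09609.

\bibitem{NWZ} C.~Newport, A.~Weaver, and C.~Zheng. Asynchronous gossip in smartphone peer-to-peer networks. arXiv:2102.06804, 2021.

\bibitem{R92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2), 1992.

\bibitem{SW} T.~Saranurak and D.~Wang. Expander decomposition and pruning: Faster, stronger, and simpler. In \emph{SODA}, 2019.

\bibitem{S10} T.~Sauerwald. On mixing and edge expansion properties in randomized broadcasting. \emph{Algorithmica}, 56(1), 2010.

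\end{thebibliography}

\end{document}
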